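\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bF}{\mathbf F}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bD}{\mathbf D}
\newcommand{\bm}{\mathbf m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Op}{\mathrm{Op}_h}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ind}{\mathrm{ind}\,}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}

\title{Asymptotics of solutions for nonlocal elliptic problems near edges with infinite orbits}
\author{Claude}
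\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study elliptic equations of order $2m$ in bounded domains of dimension $n\ge3$ with nonlocal conditions whose support meets the boundary along an edge. The transformations may move the points of the edge along infinite orbits. We prove that if the induced diffeomorphism of the edge is structurally stable, which is the generic case for $n=3$, then the edge behaves like a conical point. The singular exponents form a discrete set determined by Ruelle resonances, and each of them carries finitely many scalar coefficients. In suitable weighted spaces we obtain a Fredholm criterion, the asymptotics of solutions, a formula for the change of the index, and formulas for the coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

{\bf I.} In a problem of Bitsadze--Samarskii type~\cite{BS}, the values of a solution on a part $\Upsilon$ of the boundary are tied to its values on the image $\Omega(\Upsilon)$, which lies inside the domain. If this image reaches the boundary, solutions have power singularities even for smooth data. For plane domains, A.L.~Skubachevskii~\cite{Sk86} found the form of these singularities. P.~Gurevich~\cite{Gur} treated a wider class of transformations, calculated the coefficients, and showed how the index depends on the weight. The resulting picture is that of Kondrat'ev's theory of conical points~\cite{Kon}: the exponents are discrete, and each of them contributes finitely many coefficients.

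For $n\ge3$ the parts of the boundary meet along an edge $K$, and $\Omega$ induces a diffeomorphism $\Theta$ of $K$. The solvability theory of~\cite{Sk90,Sk91,GurNL,GurSk} assumes that the orbits of the points of $K$ are finite. The Mellin symbol then splits into a family of plane problems. This assumption is destroyed by arbitrarily small perturbations of $\Omega$. When the orbits are infinite, the symbol contains a weighted composition operator on $K$. The spectrum of such an operator in $L_2(K)$ typically consists of annuli~\cite{AL}, which suggests that the singular exponents fill open sets. We know of no earlier result on the asymptotics of solutions in this situation.

\medskip
{\bf II.} We show that the exponents are nevertheless discrete if $\Theta$ is structurally stable. This class contains all Anosov and Morse--Smale diffeomorphisms; for $n=3$ it is open and dense. The equation has arbitrary order $2m$, the coefficients and the opening of the edge are variable, and the transformations are nonlinear. The nonlocal terms need not be small. For weights in the interval where the corresponding local problem is well posed, we prove the following.
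\begin{enumerate}
\item The inverse of the Mellin symbol is meromorphic, with poles of finite rank, as an operator from smooth functions to distributions on $K$. We call the poles \emph{resonances}.
\item In weighted spaces adapted to $\Theta$, the problem is Fredholm if and only if the weight line contains no resonance.
\item Solutions have an asymptotics $u=c_1V_1+\dots+c_\varkappa V_\varkappa+u'$. The $V_j$ are finite sums of terms $r^{\lambda+k}(\ln r)^q\varphi(\omega,z)$, where $\lambda$ is a resonance, and they do not depend on $u$. The $c_j$ are \emph{numbers}.
\item The index changes with the weight by the total multiplicity $\varkappa$ of the resonances crossed. The $c_j$ are expressed through solutions of the adjoint problem.
\end{enumerate}
Statements 3 and 4 are multidimensional counterparts of the main results of~\cite{Gur}. They differ sharply from the usual theory of edges~\cite{NP,Maz}, where the coefficient of a singular term is an arbitrary function on $K$.

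The results apply to the ordinary bounded solution of the classical Bitsadze--Samarskii problem. For $n=3$ we find all resonances explicitly. For example, for a problem in a ball whose plane analog has the exponent $2/3$, the exponents are $\frac2\pi\arccos\frac\nu2$, where $\nu$ runs over powers of the multipliers of $\Theta$.

The theory has two limitations, both illustrated in section~\ref{sEx}. The functions $\varphi$ are in general distributions in $z\in K$, so the remainder is estimated weakly along the edge. The expansion stops at the spectrum of the local problem, where resonances may accumulate. We also do not consider transformations that move the edge into the domain.

Resonances of hyperbolic maps go back to Ruelle~\cite{Rue}, and spaces adapted to them were introduced in~\cite{BKL,BT}. We borrow from Faure, Roy, and Sj\"ostrand~\cite{FRS} the idea of conjugating by the quantized exponential of an escape function. Related constructions for Morse--Smale and Axiom~A flows are in~\cite{DR,Med}. Our escape function is built from a quadratic form in the manner of Lewowicz~\cite{Lew}. The passage from the asymptotics to the index and the coefficients follows the scheme of~\cite{NP,Gur}. What is new here is the connection of these ideas with boundary singularities. It rests on a normal form in which $\Omega$ preserves the distance to the edge, and on a splitting of the nonlocal operator into a small part and a part that is smoothing along the edge.

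\medskip
{\bf III.} Section~\ref{sSt} contains the hypotheses and the normal form. The spaces are constructed in section~\ref{sSp}. Statements 1--4 are proved in sections~\ref{sRes}--\ref{sInd}. Section~\ref{sOrd} deals with solutions from ordinary spaces, and section~\ref{sEx} with examples.

\section{Statement of the problem in a bounded domain}\label{sSt}

{\bf I.} Let $G\subset\mathbb R^n$, $n\ge3$, be a bounded domain whose boundary is a disjoint union $\Upsilon_1\cup\Upsilon_2\cup K$. Here $\bar\Upsilon_\sigma=\Upsilon_\sigma\cup K$ are $C^\infty$ hypersurfaces with the common boundary $K$, and $K$ is a closed connected manifold. The opening of $G$ at each point of $K$ lies in $(0,2\pi)$; the value $\pi$ is allowed. We consider the problem
\begin{gather}
Pu=f_0\quad\text{in }G,\label{eP}\\
B_{\sigma\mu}u+(T_{\sigma\mu}u)\circ\Omega_\sigma=f_{\sigma\mu}\quad\text{on }\Upsilon_\sigma\qquad(\sigma=1,2;\ \mu=1,\dots,m).\label{eB}
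\end{gather}
The differential operators $P$, $B_{\sigma\mu}$, $T_{\sigma\mu}$ have $C^\infty$ coefficients and orders $2m$, $m_{\sigma\mu}$, $m_{\sigma\mu}$, where $m_{\sigma\mu}\le2m-1$. We assume that $P$ is properly elliptic in $\bar G$ and that $\{B_{\sigma\mu}\}_\mu$ covers $P$ on $\bar\Upsilon_\sigma$. If all $T_{\sigma\mu}$ vanish for some $\sigma$, then $\Omega_\sigma$ is omitted from what follows.

\begin{condition}\label{cGeo}
Each $\Omega_\sigma$ is a diffeomorphism of a neighborhood of $\bar\Upsilon_\sigma$ onto its image, $\Omega_\sigma(\Upsilon_\sigma)\subset G$, and $\Omega_1|_K=\Omega_2|_K=\Theta$ is a diffeomorphism of $K$. At every point of $K$, the hypersurfaces $\Upsilon_1$, $\Upsilon_2$, $\Omega_1(\Upsilon_1)$, $\Omega_2(\Upsilon_2)$ leave $K$ in pairwise different directions.
\end{condition}

Fix a metric on $K$. Let $\Phi(z,\zeta)=(\Theta z,(d\Theta_z)^{-T}\zeta)$ be the lift of $\Theta$ to $T^*K$.

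\begin{condition}\label{cHyp}
The orbit $\{\Phi^j\xi\}_{j\in\mathbb Z}$ of every nonzero covector $\xi$ is unbounded.
\end{condition}

This holds if $\Theta$ satisfies Axiom~A and strong transversality, that is, if $\Theta$ is $C^1$ structurally stable. Indeed, every tangent vector is then the sum of a vector contracted in forward time and a vector contracted in backward time, and a covector with a bounded orbit annihilates both. The converse is due to Ma\~n\'e~\cite{Mane} and is not needed here.

\medskip
{\bf II.} Let $(\rho,\phi,z_0)$ be cylindrical coordinates around $K$. By a \emph{collar} we mean a neighborhood of $K$ in $\bar G$, regarded as a manifold with the additional face $\rho=0$.

\begin{lemma}\label{lNF}
On some collar there are smooth coordinates $(r,\omega,z)\in[0,8)\times[0,1]\times K$ such that $r/\rho$ is smooth and positive, $z=z_0$ for $\rho=0$, the faces $\Upsilon_1$, $\Upsilon_2$ are given by $\omega=0$, $\omega=1$, and
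$$
\Omega_\sigma(r,\sigma-1,z)=(r,\theta_\sigma,\Theta z)
$$
with constants $\theta_\sigma\in(0,1)$. The points of $\Upsilon_\sigma$ outside the collar are mapped outside the collar.
\end{lemma}
\begin{proof}
For small $\rho$, the four hypersurfaces of Condition~\ref{cGeo} are disjoint graphs over $(\rho,z_0)$, smooth up to $\rho=0$. Replace $\phi$ by a variable $\omega$ for which they are the level sets $0,1,\theta_1,\theta_2$. On $\Omega_\sigma(\Upsilon_\sigma)$ we have
$$
\rho\circ\Omega_\sigma^{-1}=\rho e^{a_\sigma(\rho,z_0)},\qquad
\Theta\circ z_0\circ\Omega_\sigma^{-1}=\exp_{z_0}\bigl(\rho v_\sigma(\rho,z_0)\bigr)
$$
with smooth $a_\sigma$ and $v_\sigma\in T_{z_0}K$. Take smooth functions $q_\sigma(\omega)$ equal to $1$ at $\theta_\sigma$ and to $0$ at the other three levels. Put
$$
r=\rho\exp\sum_\sigma q_\sigma a_\sigma,\qquad z=\exp_{z_0}\Bigl(\rho\sum_\sigma q_\sigma v_\sigma\Bigr).
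$$
For small $\rho$ these are coordinates in which $\Omega_\sigma$ has the required form. The last assertion holds for a small collar because $\Omega_\sigma$ maps only $K$ to $K$. Finally, multiply $r$ by a large constant.
\end{proof}

We extend $r$ to a positive smooth function on $\bar G\setminus K$, with $r\ge8$ outside the collar. An \emph{edge operator} of order $k$ is a sum of products of at most $k$ of the fields $r\partial_r$, $\partial_\omega$, $rX$, where $X$ is a vector field on $K$, with coefficients smooth up to $r=0$. These fields generate the vector fields tangent to the fibers $\{r=0,\ z=\mathrm{const}\}$, and so do the fields $r\partial_{x_i}$. Hence $r^{2m}P$, $r^{m_{\sigma\mu}}B_{\sigma\mu}$, $r^{m_{\sigma\mu}}T_{\sigma\mu}$ are edge operators. From now on, \eqref{eP} and \eqref{eB} are multiplied by $r^{2m}$ and $r^{m_{\sigma\mu}}$.

Let $H^k_\gamma(G)$ be the Kondrat'ev space with the norm
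$$
\Bigl(\sum_{|\alpha|\le k}\int_Gr^{2(|\alpha|-\gamma-1)}|D^\alpha u|^2dx\Bigr)^{1/2}.
$$
Thus $r^\lambda$ belongs to it if and only if $\re\lambda>\gamma$. In the collar the squared norm is equivalent to
\begin{equation}\label{eNorm}
\sum_{i+j+p\le k}\iint r^{2p-2\gamma}\|(r\partial_r)^i\partial_\omega^ju\|^2_{H^p}\,d\omega\,\frac{dr}r,\qquad H^p=H^p(K).
\end{equation}
Let $H_\gamma^{k-1/2}(\Upsilon_\sigma)$ be the space of traces. Fix an integer $l\ge0$. The problem defines a bounded operator
$$
\bL=\bL^\loc+\bT:\ H^{l+2m}_\gamma(G)\to H^l_\gamma(G,\Upsilon)=H^l_\gamma(G)\times\prod_{\sigma,\mu}H_\gamma^{l+2m-m_{\sigma\mu}-1/2}(\Upsilon_\sigma),
$$
where $\bT$ collects the nonlocal terms. Put $Uv=v\circ\Theta$. In the collar, $\bT=U\bT'$, where $\bT'$ consists of edge operators followed by restriction to $\omega=\theta_\sigma$.

\medskip
{\bf III.} Taylor's formula in $r$ gives, in the collar,
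\begin{equation}\label{eTay}
\bL=\sum_{i<k}r^i\cL_i(r\partial_r)+r^k\bD_k.
\end{equation}
The operators $\cL_i$ and $\bD_k$ have the same structure as $\bL$, with the fields $X$ in place of $rX$. The \emph{Mellin symbol} $\cL(\lambda)=\cL_0(\lambda)$ contains no derivatives in $z$. It has the form
$$
\cL(\lambda)=\cL^\loc(\lambda,z)+U\mathcal T'(\lambda,z).
$$
Here $\cL^\loc(\lambda,z)$ is the usual symbol of the local problem in the plane angle normal to $K$ at $z$.

Put $\|\varphi\|^2_{k,\lambda}=\|\varphi\|^2_{W_2^k(0,1)}+\langle\lambda\rangle^{2k}\|\varphi\|^2_{L_2(0,1)}$. Let $E_\lambda$ be $W_2^{l+2m}(0,1)$ with the norm $\|\cdot\|_{l+2m,\lambda}$. Let $F_\lambda$ be $W_2^l(0,1)\times\mathbb C^{2m}$ with the squared norm
$$
\|y_0\|^2_{l,\lambda}+\sum_{\sigma,\mu}\langle\lambda\rangle^{2(l+2m-m_{\sigma\mu})-1}|y_{\sigma\mu}|^2 .
$$

\begin{condition}\label{cLoc}
There is an interval $(\gamma_-,\gamma_+)$ such that, for each $\gamma$ in it, the operator $\bL^\loc:H^{l+2m}_\gamma(G)\to H^l_\gamma(G,\Upsilon)$ is an isomorphism, and $\cL^\loc(\lambda,z)$ is invertible for $\re\lambda=\gamma$, $z\in K$.
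\end{condition}

This condition does not involve the nonlocal terms. For the Dirichlet problem for a real second-order operator with the maximum principle, it holds with $\gamma_\pm=\pm\pi/\max_K\alpha$. Here $\alpha(z)$ is the opening measured in the metric defined by the principal part of $P$ (see~\cite{NP}).

The problem $\cL^\loc$ is elliptic with a parameter. By the Agranovich--Vishik estimate~\cite{AV,Kon}, $\cL^\loc(\lambda,z)^{-1}:F_\lambda\to E_\lambda$ is therefore uniformly bounded when $\re\lambda$ lies in a compact subinterval of $(\gamma_-,\gamma_+)$. Differentiating the inverse, we see that so are its derivatives in $z$. Conditions~\ref{cGeo}--\ref{cLoc} are assumed throughout.

\section{Anisotropic weighted spaces}\label{sSp}

{\bf I.} We call a real function $g\in C^\infty(T^*K)$ \emph{admissible} if it vanishes near the zero section and
$$
|\partial_z^\alpha\partial_\zeta^\beta g|\le C_{\alpha\beta}\langle\zeta\rangle^{-|\beta|}\ln(2+|\zeta|).
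$$

\begin{lemma}\label{lEsc}
There are an admissible $g$ and $c,R>0$ such that $g\circ\Phi\ge g$ everywhere and $g\circ\Phi\ge g+c$ for $|\xi|\ge R$.
\end{lemma}
\begin{proof}
By Condition~\ref{cHyp} and compactness, there is $n_0$ such that $\max_{|j|\le n_0}|\Phi^j\xi|\ge2|\xi|$ for all $\xi$. Starting from $\xi_0\ne0$, put $\xi_{k+1}=\Phi^{j_k}\xi_k$, where $j_k$ attains this maximum for $\xi_k$. Since $|\xi_{k+2}|>|\xi_{k+1}|$, we have $|j_k+j_{k+1}|>n_0$. Thus all $j_k$ have the same sign, and the orbit grows exponentially in one direction, at a uniform rate. Hence $|\Phi^N\xi|^2+|\Phi^{-N}\xi|^2\ge3|\xi|^2$ for some $N$ and all $\xi$. The form
$$
Q(\xi)=\sum_{j=0}^{N-1}\bigl(|\Phi^j\xi|^2-|\Phi^{j-N}\xi|^2\bigr)
$$
therefore satisfies
\begin{equation}\label{eQ}
Q(\Phi\xi)\ge Q(\xi)+|\xi|^2 .
\end{equation}
Choose $c_0\in(0,1/4]$ with $c_0|\Phi\xi|^2\le|\xi|^2/4$. Let $0\le\chi\le1$ be a smooth function vanishing near $0$ and equal to $1$ for $|x|\ge c_0$. Let $\Lambda$ be smooth, odd, nondecreasing, zero near $0$, and equal to $\ln x$ for $x\ge2$. The function
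$$
g=\chi(Q/|\xi|^2)\,\Lambda(Q)
$$
is admissible. We estimate $\delta=g(\Phi\xi)-g(\xi)$ by~\eqref{eQ}.
\begin{itemize}
\item If $x=Q(\xi)\ge0$, the cutoff equals $1$ at $\Phi\xi$, and $\delta\ge\Lambda(x+|\xi|^2)-\Lambda(x)$.
\item If $x=-Q(\Phi\xi)\ge0$, the cutoff equals $1$ at $\xi$, and the same bound holds.
\item If $Q(\xi)<0<Q(\Phi\xi)$, then $g(\xi)\le0\le g(\Phi\xi)$. One of $|Q(\xi)|$, $Q(\Phi\xi)$ is at least $|\xi|^2/2$, so $\delta\ge\Lambda(|\xi|^2/2)$.
\end{itemize}
Since $x\le C|\xi|^2$ in the first two cases, the lemma follows.
\end{proof}

{\bf II.} Let $\Op$ be a semiclassical quantization on $K$ with $\Op(1)=I$. For admissible $g$, put $A_\tau=\Op(e^{\tau g})$.

\begin{lemma}\label{lCalc}
Fix $s>0$ and $p\in\mathbb Z$. For small $h$ and $0\le\tau\le s$, the operator $A_\tau$ is an automorphism of $C^\infty(K)$ and of $\mathcal D'(K)$. The following statements hold uniformly in $\tau$.
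\begin{enumerate}
\item[(a)] For $a\in C^\infty(K)$, the operator $A_\tau aA_\tau^{-1}-a$ and its $\tau$-derivatives have norm $O(h)$ in $H^p$. The constants are controlled by $C^k$ norms of $a$.
\item[(b)] For a vector field $X$, the operators $A_\tau XA_\tau^{-1}-X$ and $(\partial_\tau A_\tau)A_\tau^{-1}$ and their $\tau$-derivatives have norm $O(h)$ from $H^{p+1}$ to $H^p$.
\item[(c)] Let $Z_\tau=A'_\tau A_\tau^{-1}$, where $A'_\tau$ corresponds to an admissible $g'\le g$; or let $Z_\tau=A_\tau UA_\tau^{-1}U^{-1}$, where $g$ is from Lemma~\ref{lEsc}. Then $Z_\tau$ is bounded in $H^p$, and its $\tau$-derivatives are bounded from $H^{p+1}$ to $H^p$.
\item[(d)] In the second case of (c), $Z_s=Z'+Z''$, where $Z'$ is smoothing and $\|Z''\|_{H^p\to H^p}\le e^{-cs}+o(1)$ as $h\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a weight $W=\langle\zeta\rangle^ke^{g_1}$ with admissible $g_1$, let $S(W)$ be the class of symbols satisfying
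$$
|\partial_z^\alpha\partial_\zeta^\beta a|\le C_{\alpha\beta}W\langle\zeta\rangle^{|\alpha|/4-3|\beta|/4}.
$$
We use the composition and change of variables formulas of the calculus of type $(3/4,1/4)$, carried to sufficiently high order (see~\cite[Appendix]{FRS} and~\cite{Zw}). For $a\in S(W)$, $b\in S(W')$ they give, modulo smoothing operators of size $O(h^\infty)$,
\begin{align*}
\Op(a)\Op(b)&\in\Op(ab)+h\Op S\bigl(WW'\langle\zeta\rangle^{-1/2}\bigr),\\
U\Op(a)U^{-1}&\in\Op(a\circ\Phi)+h\Op S\bigl((W\circ\Phi)\langle\zeta\rangle^{-1/2}\bigr),\\
[X,\Op(a)]&\in\Op(\tilde Xa)+h\Op S\bigl(W\langle\zeta\rangle^{-1/4}\bigr).
\end{align*}
Here $\tilde X$ is the lift of $X$ to $T^*K$. In particular, for small $h$ the operator $A_\tau$ is invertible, with inverse in $\Op(e^{-\tau g})+h\Op S(e^{-\tau g}\langle\zeta\rangle^{-1/2})$.

It follows that the operators in (a)--(c) have the principal symbols
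$$
0;\qquad -\tau\tilde Xg,\quad g;\qquad e^{\tau(g'-g)},\quad e^{\tau(g-g\circ\Phi)},
$$
respectively. The remainders are $h$ times operators of negative order. Differentiation in $\tau$ only introduces logarithmic factors.

We now return to the ordinary Sobolev norms. If $a\in S(1)$, then $a(z,h\zeta)$ is bounded in H\"ormander's class $S^0_{3/4,1/4}$. If $a\in S(\langle\zeta\rangle^k)$, $k\ge0$, vanishes near the zero section, then $h^{-k}a(z,h\zeta)$ is bounded in $S^k_{3/4,1/4}$. These two facts, with $k=1$, prove (a)--(c).

For (d), write $e^{s(g-g\circ\Phi)}=b'+b''$, where $b'$ has compact support, $b''$ vanishes near the zero section, and $|b''|\le e^{-cs}$. Put $Z'=\Op(b')$. The norm of $\Op(b'')$ in $L_2$ is at most $\sup|b''|+o(1)$. By the second fact with $k=1/4$, conjugation by $(1-\Delta_K)^{p/2}$ changes $\Op(b'')$ by $O(h^{1/4})$ in this norm.
\end{proof}

{\bf III.} Fix a smooth function $0\le\psi\le1$ equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Put $\psi_\eps(r)=\psi(r/\eps)$. Let $A$ act on functions in $G$ and on $\Upsilon_\sigma$ as $A_{s\psi_2(r)}$ in the variable $z$. Thus $A=A_s$ for $r\le2$, and $A=I$ for $r\ge4$. The operator $A$ commutes with restriction to $\omega=\mathrm{const}$.

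\begin{lemma}\label{lConj}
If $\mathcal P$ is an edge operator of order $k$, then $A\mathcal PA^{-1}-\mathcal P$ has norm $O(h)$ from $H_\gamma^{j+k}(G)$ to $H^j_\gamma(G)$. The operators $Z_{s\psi_2(r)}$ are bounded in $H^j_\gamma(G)$. The bounds are locally uniform in $\gamma$.
\end{lemma}
\begin{proof}
We use the norm~\eqref{eNorm}. It suffices to consider the generators. For multiplication operators apply Lemma~\ref{lCalc}(a), and for $rX$ apply (b). The field $\partial_\omega$ commutes with $A$. Further,
$$
A(r\partial_r)A^{-1}-r\partial_r=-sr\psi_2'(r)(\partial_\tau A_\tau)A_\tau^{-1}.
$$
This is supported in $2\le r\le4$, where $r$ is bounded below, so (b) applies. The last assertion follows from (c): a derivative in $r$ falling on $Z$ is supported in the same region and costs at most one derivative in $z$.
\end{proof}

Unless stated otherwise, $g$ is now the function of Lemma~\ref{lEsc}. We introduce the Hilbert spaces
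$$
\bH_\gamma^{l+2m}(G)=A^{-1}H_\gamma^{l+2m}(G),\qquad\bH^l_\gamma(G,\Upsilon)=A^{-1}H^l_\gamma(G,\Upsilon).
$$
Smooth functions vanishing near $K$ are dense in them. By Lemma~\ref{lConj}, $\bL$ defines a bounded operator $\bL_\gamma$ between these spaces. The parameters are always chosen in the same order: first $s$ large, then $h$ small.

\section{Resonances of the model problem}\label{sRes}

{\bf I.} For $w\in\mathbb C^{2m}$, define the matrix $\bm(\lambda,z)$ by
$$
\bigl(0,\ \bm(\lambda,z)w\bigr)=\mathcal T'(\lambda,\Theta z)\,\cL^\loc(\lambda,\Theta z)^{-1}(0,w).
$$
The operator $\cL(\lambda)\cL^\loc(\lambda)^{-1}$ is triangular. Its diagonal entries are $I$ and $I+M(\lambda)$, where
\begin{equation}\label{eM}
(M(\lambda)w)(z)=\bm(\lambda,z)\,w(\Theta z).
\end{equation}

\begin{lemma}\label{lDecay}
If $\re\lambda$ lies in a compact subinterval of $(\gamma_-,\gamma_+)$, then $\|\bm(\lambda,\cdot)\|_{C^k(K)}=O(\langle\lambda\rangle^{-N})$ for all $k$ and $N$.
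\end{lemma}
\begin{proof}
Let $\varphi=\cL^\loc(\lambda,z)^{-1}(0,w)$. Take $\chi_1,\chi_2\in C_0^\infty(0,1)$ with $\chi_2=1$ near the support of $\chi_1$. Since $\varphi$ solves the homogeneous equation, $\cL^\loc(\chi_1\varphi)$ is a commutator of order $2m-1$ applied to $\chi_2\varphi$. Hence $\|\chi_1\varphi\|_{E_\lambda}\le C\langle\lambda\rangle^{-1}\|\chi_2\varphi\|_{E_\lambda}$. Iterating and using $\theta_\sigma\in(0,1)$, we obtain the assertion for $k=0$. The derivatives of $\bm$ in $z$ grow at most polynomially in $\lambda$, so interpolation gives it for all $k$.
\end{proof}

{\bf II.} For a Hilbert space $E$, put $\cH^{s,p}(E)=A_s^{-1}H^p(K;E)$. A smooth operator-valued function of $z$ acts boundedly between such spaces, with norm controlled by one of its $C^k$ norms. To see this, expand it in eigenfunctions of $\Delta_K$ and apply Lemma~\ref{lCalc}(a) to each term.

\begin{theorem}\label{tRes}
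Let $I\subset(\gamma_-,\gamma_+)$ be a compact interval, and let $p_0\ge0$. For large $s$, small $h$, $|p|\le p_0$, and $\re\lambda\in I$, the operator
$$
\cL(\lambda):\cH^{s,p}(E_\lambda)\to\cH^{s,p}(F_\lambda)
$$
is Fredholm of index zero. It is invertible except at finitely many points. The inverse is meromorphic, has polar parts of finite rank, and is uniformly bounded for large $|\im\lambda|$. The poles $\lambda_0$ and the finite-dimensional spaces
$$
\cN(\lambda_0)=\Bigl\{\Res_{\lambda=\lambda_0}r^\lambda\cL(\lambda)^{-1}y(\lambda):\ y\text{ is holomorphic with values in }\cH^{s,p}(F_{\lambda_0})\Bigr\}
$$
do not depend on $s$, $h$, $p$, or $g$.
\end{theorem}
\begin{proof}
We work in a slightly larger open strip. The operators $\cL^\loc(\lambda)^{\pm1}$ and $U\mathcal T'(\lambda)$ are uniformly bounded in the spaces in question. So it is enough to study $I+M(\lambda)$ in $\cH^{s,p}(\mathbb C^{2m})$. We have
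$$
A_sM(\lambda)A_s^{-1}=(A_s\bm A_s^{-1})(Z'+Z'')U.
$$
The term with $Z'$ is compact in $H^p$. By Lemmas~\ref{lCalc} and~\ref{lDecay}, the term with $Z''$ has norm at most $Ce^{-cs}+o(1)$, where $C$ is independent of $s$ and $\lambda$. We make this norm less than $1/2$. Then $I+M(\lambda)$ is Fredholm of index zero.

Once $s$ and $h$ are fixed, Lemma~\ref{lDecay} gives $\|M(\lambda)\|=O(\langle\lambda\rangle^{-N})$. Hence for large $|\im\lambda|$ the inverse is given by the Neumann series, and it is uniformly bounded in the norms with parameter. The analytic Fredholm theorem~\cite{GS} gives the assertions about the poles.

For smooth $y$ and large $|\im\lambda|$, the Neumann series has the same sum in $\mathcal D'(K)$ whichever space is used. By analytic continuation, the distribution $\cL(\lambda)^{-1}y$ does not depend on the space. Smooth $y$ are dense and the polar parts have finite rank, so the poles and the spaces $\cN(\lambda_0)$ do not depend on it either.
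\end{proof}

We call the poles \emph{resonances}, and $\dim\cN(\lambda_0)$ the \emph{multiplicity} of $\lambda_0$. In dynamical language, $\lambda_0$ is a resonance when $-1$ is a Ruelle eigenvalue of the operator~\eqref{eM}. The elements of $\cN(\lambda_0)$ have the form
\begin{equation}\label{ePow}
r^{\lambda_0}\sum_q(\ln r)^q\varphi_q(\omega,z)
\end{equation}
and are annihilated by $\cL(r\partial_r)$. If $\cL(\lambda_0)\varphi=0$, then the choice $y=\cL(\lambda)\varphi/(\lambda-\lambda_0)$ shows that $r^{\lambda_0}\varphi\in\cN(\lambda_0)$. Thus $\ker\cL(\lambda_0)$ is also independent of the space. We call $\gamma$ \emph{regular} if the line $\re\lambda=\gamma$ contains no resonance.

\section{Fredholm solvability of nonlocal problems}\label{sFr}

{\bf I.} Fix a compact interval $I\subset(\gamma_-,\gamma_+)$, and put $p_0=l+4m+2m\lceil|I|\rceil$. All weights below belong to $I$. We write $\bL^A=A\bL A^{-1}$ and $P^A=APA^{-1}$; these operators act in the ordinary spaces. In the collar,
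$$
A\bT A^{-1}=Z_{s\psi_2(r)}\bT_1,\qquad\bT_1=UA\bT'A^{-1}.
$$
For $0<\eps\le1/4$ we split
\begin{equation}\label{eSplit}
\bL^A=\bM+\bF_\eps+\bJ_\eps,\qquad\bM=A\bL^\loc A^{-1}+\psi_1Z''\bT_1,\qquad\bF_\eps=\psi_\eps Z'\bT_1 .
\end{equation}
By Lemmas~\ref{lCalc}(d) and~\ref{lConj}, $\|\bM-\bL^\loc\|\le Ce^{-cs}+o(1)$, with $C$ independent of $s$ and $\gamma\in I$. We fix $s$ and $h$ so that Theorem~\ref{tRes} holds and $\bM$ \emph{is an isomorphism for all} $\gamma\in I$. The interior component of $\bM$ is $P^A$.

Let $X^p_\gamma$ be the space of functions on $(0,\infty)\times(0,1)\times K$ with the squared norm
$$
\sum_{i+j\le l+2m}\iint r^{-2\gamma}\|(r\partial_r)^i\partial_\omega^jv\|^2_{H^p}\,d\omega\,\frac{dr}r .
$$
Let $Y^p_\gamma$ be the corresponding space of right-hand sides. The Mellin transform $\hat v(\lambda)=\int_0^\infty r^{-\lambda-1}v\,dr$ identifies them with the $L_2$ spaces on the line $\re\lambda=\gamma$ with values in $H^p(K;E_\lambda)$ and $H^p(K;F_\lambda)$. For functions supported in $r\le2$ we have
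\begin{equation}\label{eEmb}
X_\gamma^{l+2m}\subset H_\gamma^{l+2m}(G)\subset X^0_\gamma,\qquad Y_\gamma^{l+2m}\subset H^l_\gamma(G,\Upsilon)\subset Y^0_\gamma .
\end{equation}
Put $\cL^A=A_s\cL(r\partial_r)A_s^{-1}$.

\begin{lemma}\label{lParts}
\begin{enumerate}
\item[(a)] If $\gamma$ is regular and $|p|\le p_0$, then $\cL^A:X^p_\gamma\to Y^p_\gamma$ is an isomorphism.
\item[(b)] On functions supported in $r\le2$, we have $\bL^A=\cL^A+r\bD$, where $\bD:X^p_\gamma\to Y_\gamma^{p-2m}$ is bounded. The commutator $[\cL^A,\psi_\eps]:X^p_\gamma\to Y^{p-1}_\gamma$ is compact.
\item[(c)] We have $\bF_\eps=\bF_\eps\psi_{2\eps}$. For all $p,q$, the operator $\bF_\eps:X^p_\gamma\to Y^q_\gamma$ is bounded uniformly in $\eps$.
\item[(d)] The operator $\bJ_\eps:H_\gamma^{l+2m}(G)\to H_\gamma^l(G,\Upsilon)$ is bounded uniformly in $\eps$. Its values have zero interior component and vanish near $K$. It is compact on the subspace $\{v:P^Av=0\}$.
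\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (a) follows from Theorem~\ref{tRes}. The first part of (b) follows from~\eqref{eTay} and Lemma~\ref{lCalc}. The commutator has lower order in $(r,\omega)$ and is supported in $\eps\le r\le2\eps$, so Rellich's theorem applies. Assertion (c) holds because $Z'$ is smoothing in $z$ and all the operators are local in $r$.

For (d), note that $\bJ_\eps=(\psi_1-\psi_\eps)Z'\bT_1+(1-\psi_1)A\bT A^{-1}$. If $P^Av=0$, then $u=A^{-1}v$ is a distributional solution of $Pu=0$. Hence the map $v\mapsto u$ is continuous from this subspace to $C^\infty(G)$. The function $\bJ_\eps v$ involves $u$ only near the sets $\Omega_\sigma(\Upsilon_\sigma\cap\{r\ge\eps\})$, which are compact in $G$. So the restriction of $\bJ_\eps$ is continuous into smooth functions supported in $r\ge\eps$, and it is therefore compact.
\end{proof}

{\bf II.} The Fredholm criterion now takes the same form as for a conical point.

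\begin{theorem}\label{tFr}
The operator $\bL_\gamma:\bH^{l+2m}_\gamma(G)\to\bH^l_\gamma(G,\Upsilon)$ is Fredholm if and only if $\gamma$ is regular.
\end{theorem}
\begin{proof}
We work with $\bL^A$. In the first two steps $\gamma$ is regular.

1) Let $v_k\to0$ weakly and $\bL^Av_k\to0$ strongly. We claim that $v_k\to0$ strongly; this implies that the kernel is finite-dimensional and the range is closed. Subtracting $\bM^{-1}(P^Av_k,0)$, which tends to $0$, we may assume that $P^Av_k=0$. Then $\bJ_\eps v_k\to0$. Further,
$$
\cL^A(\psi_{2\eps}v_k)=\psi_{2\eps}\bL^Av_k+[\cL^A,\psi_{2\eps}]v_k-r\psi_{2\eps}\bD v_k .
$$
In $Y_\gamma^{-2m}$, the first two terms on the right tend to $0$, and the third has norm at most $C\eps\|v_k\|$. By Lemma~\ref{lParts}(a),(c), we get $\|\bF_\eps v_k\|\le C\eps\|v_k\|+o(1)$. Now~\eqref{eSplit} gives
$$
\|v_k\|\le C\|\bM v_k\|\le C\eps\|v_k\|+o(1),
$$
with $C$ independent of $\eps$. Taking $\eps$ small proves the claim.

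2) Put $q=l+4m$ and $\mathbf N=\psi_{2\eps}(\cL^A)^{-1}\bF_\eps\bM^{-1}$, where $(\cL^A)^{-1}$ acts from $Y^q_\gamma$ to $X^q_\gamma$. By Lemma~\ref{lParts}(b) and~\eqref{eEmb},
$$
\bL^A\mathbf N=\bF_\eps\bM^{-1}+O(\eps)+\text{compact}
$$
in $H^l_\gamma(G,\Upsilon)$. Hence, with $J=\bJ_\eps\bM^{-1}$,
$$
\bL^A(\bM^{-1}-\mathbf N)=I+J+O(\eps)+\text{compact}.
$$
The values of $J$ have zero interior component, so $P^A\bM^{-1}J=0$. By Lemma~\ref{lParts}(d), $J^2$ is compact and $J$ is bounded uniformly in $\eps$. Multiplying by $I-J$ on the right, we obtain $I+O(\eps)+\text{compact}$. For small $\eps$ this shows that the cokernel is finite-dimensional.

3) Let $\re\lambda_0=\gamma$ and $\cL(\lambda_0)\varphi=0$, where $0\ne\varphi\in\cH^{s,q}(E_{\lambda_0})$. Take $0\ne\chi\in C_0^\infty(-2,-1)$ and put
$$
v_k=k^{-1/2}\chi(k^{-1}\ln r)\,r^{\lambda_0}A_s\varphi .
$$
The norms of $v_k$ are bounded above and below, and $v_k\to0$ weakly. In $Y_\gamma^{l+2m}$ we have $\cL^Av_k=O(1/k)$ and $r\bD v_k=O(e^{-k})$. Thus $\bL^Av_k\to0$, and $\bL^A$ is not Fredholm.
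\end{proof}

\section{Asymptotics of solutions for nonlocal problems}\label{sAs}

{\bf I.} Let $\gamma<\gamma'$ be regular weights in $I$. Denote by $\varkappa$ the sum of the multiplicities of the resonances in the strip $\gamma<\re\lambda<\gamma'$.

Let $\lambda_0$ be such a resonance, and let $w_0\in\cN(\lambda_0)$. For $k\ge1$ with $\re\lambda_0+k\le\gamma'$, we successively find functions $w_k$ of the form~\eqref{ePow}, with the exponent $\lambda_0+k$, such that
\begin{equation}\label{eRec}
\cL(r\partial_r)w_k=-\sum_{i=1}^kr^i\cL_i(r\partial_r)w_{k-i}.
\end{equation}
To do this, write the right-hand side as the residue of $r^\lambda y(\lambda)$ at $\lambda_0+k$, where $y$ is a polynomial in $(\lambda-\lambda_0-k)^{-1}$. Then take for $w_k$ the residue of $r^\lambda\cL(\lambda)^{-1}y(\lambda)$.

The coefficients of $w_0$ lie in $\cH^{s,p_0}$, and each step loses at most $2m$ derivatives in $z$. So the coefficients of all $w_k$ lie in $\cH^{s,l+4m}$. Put $V=\psi_{1/2}\sum_kw_k$. By~\eqref{eTay}, \eqref{eEmb}, and~\eqref{eRec},
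\begin{equation}\label{eV}
V\in\bH_\gamma^{l+2m}(G),\qquad\bL V\in\bH^l_{\gamma'}(G,\Upsilon).
\end{equation}
Letting $w_0$ run over bases of the spaces $\cN(\lambda_0)$, we obtain functions $V_1,\dots,V_\varkappa$. They are linearly independent modulo $\bH_{\gamma'}^{l+2m}(G)$. Indeed, in a nontrivial combination the terms with the least real part of the exponent come from the functions $w_0$ alone, and these cannot cancel.

\medskip
{\bf II.} The following theorem is the main result.

\begin{theorem}\label{tAs}
Let $\gamma<\gamma'$ be regular. If $u\in\bH^{l+2m}_\gamma(G)$ and $\bL u\in\bH^l_{\gamma'}(G,\Upsilon)$, then
\begin{equation}\label{eAs}
u=\sum_{j=1}^\varkappa c_jV_j+u',\qquad u'\in\bH_{\gamma'}^{l+2m}(G),
\end{equation}
with uniquely determined numbers $c_j$. In particular, for every $\varphi\in C^\infty(K)$,
\begin{equation}\label{eRem}
\sup_\omega|\langle u'(r,\omega,\cdot),\varphi\rangle|=o(r^{\gamma'})\qquad(r\to0).
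\end{equation}
\end{theorem}
\begin{proof}
Choose regular weights $\gamma=\gamma_0<\gamma_1<\dots<\gamma_N=\gamma'$ with $\gamma_{i+1}-\gamma_i\le1$. By~\eqref{eV}, subtracting a combination of the $V_j$ preserves the assumption on $\bL u$. So it suffices to carry out one step, from $\gamma_0$ to $\gamma_1$.

Put $v=Au$ and $y=\cL^A(\psi_{1/2}v)$. Then
$$
y=\psi_{1/2}\bL^Av+[\cL^A,\psi_{1/2}]v-r\psi_{1/2}\bD v\in Y_{\gamma_1}^{-2m}.
$$
Since $y$ is supported in $r\le1$, its Mellin transform is holomorphic for $\re\lambda<\gamma_1$. By Lemma~\ref{lParts}(a),
$$
\psi_{1/2}v=\frac1{2\pi i}\int_{\re\lambda=\gamma_0}r^\lambda A_s\cL(\lambda)^{-1}A_s^{-1}\hat y(\lambda)\,d\lambda .
$$
Theorem~\ref{tRes} allows us to move the contour to $\re\lambda=\gamma_1$. The new integral belongs to $X_{\gamma_1}^{-2m}$, and the residues belong to the spaces $A_s\cN(\lambda_0)$. The corrections $w_k$, $k\ge1$, to these residues have exponents with real part greater than $\gamma_0+1\ge\gamma_1$. Hence there are numbers $c_j$ such that $v'=A(u-\sum c_jV_j)$ satisfies
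$$
\psi_{1/4}v'\in X^{-2m}_{\gamma_1}.
$$

It remains to recover the lost derivatives in $z$. Take $\eps=1/8$ in~\eqref{eSplit}. The function $\bF_\eps v'$ belongs to $H^l_{\gamma_1}(G,\Upsilon)$ by Lemma~\ref{lParts}(c). So does $\bJ_\eps v'$, because it vanishes near $K$. So does $\bL^Av'$, by~\eqref{eV}. Thus $\bM v'\in H^l_{\gamma_1}(G,\Upsilon)$. The operator $\bM$ is surjective for the weight $\gamma_1$ and injective for the weight $\gamma_0$. Therefore $v'\in H^{l+2m}_{\gamma_1}(G)$, which completes the step.

Uniqueness of the $c_j$ follows from the linear independence of the $V_j$. Finally, for $r\le1$ the function $r^{-\gamma'}\langle u',\varphi\rangle$ belongs to $W_2^2$ in the variables $(\ln r,\omega)$. The Sobolev embedding theorem gives~\eqref{eRem}.
\end{proof}

\section{Index and calculation of the coefficients}\label{sInd}

We keep the notation of section~\ref{sAs}.

\begin{theorem}\label{tInd}
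For regular $\gamma<\gamma'$ we have $\ind\bL_\gamma=\ind\bL_{\gamma'}+\varkappa$.
\end{theorem}
\begin{proof}
Consider $\bL$ as an operator from $\bH_{\gamma'}^{l+2m}(G)\oplus\mathrm{span}\{V_j\}$ to $\bH^l_{\gamma'}(G,\Upsilon)$. Its index is $\ind\bL_{\gamma'}+\varkappa$. By Theorem~\ref{tAs}, its kernel is $\ker\bL_\gamma$, and its range is the intersection of the range of $\bL_\gamma$ with $\bH^l_{\gamma'}(G,\Upsilon)$. The latter space is dense in $\bH^l_\gamma(G,\Upsilon)$, while the range of $\bL_\gamma$ is closed and of finite codimension. So the two ranges have the same codimension.
\end{proof}

The coefficients are determined by the right-hand side exactly when $\ker\bL_\gamma=\ker\bL_{\gamma'}$.

\begin{theorem}\label{tCoef}
Let $\ker\bL_\gamma=\ker\bL_{\gamma'}$. Then there are solutions $\mathcal Y_1,\dots,\mathcal Y_\varkappa$ of the equation $\bL_{\gamma'}^*\mathcal Y=0$ with $\langle\bL V_i,\mathcal Y_j\rangle=\delta_{ij}$. The coefficients in~\eqref{eAs} are
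$$
c_j=\langle\bL u,\mathcal Y_j\rangle .
$$
If $\bL_\gamma$ is an isomorphism, then every vector $(c_j)\in\mathbb C^\varkappa$ occurs for some smooth right-hand side vanishing near $K$.
\end{theorem}
\begin{proof}
The elements $\bL V_i$ are linearly independent modulo the closed range of $\bL_{\gamma'}$. Otherwise we would obtain an element of $\ker\bL_\gamma$ that is not in $\bH^{l+2m}_{\gamma'}(G)$. This gives the functionals $\mathcal Y_j$. Applying them to $\bL u=\sum c_i\bL V_i+\bL u'$ gives the formula. The continuous map $f\mapsto(\langle f,\mathcal Y_j\rangle)_j$ is onto $\mathbb C^\varkappa$, and hence so is its restriction to any dense subspace.
\end{proof}

\section{Solutions from ordinary spaces}\label{sOrd}

{\bf I.} We now give conditions under which a solution constructed without any reference to the dynamics belongs to $\bH^{l+2m}_\gamma(G)$. Let $f$ be a smooth right-hand side vanishing near $K$. Define successive approximations in the ordinary space $H_\gamma^{l+2m}(G)$ by
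$$
\bL^\loc u_0=f,\qquad\bL^\loc u_{k+1}=-\bT u_k .
$$

\begin{theorem}\label{tOrd}
Suppose that, for each $\lambda$ with $\re\lambda=\gamma$, the spectral radius of $M(\lambda)$ in $C(K)$ or in $L_2(K)$ is less than $1$. Suppose also that there is $\eta_0>1$ such that, for every $f$ as above, the sequence $\eta_0^ku_k$ is bounded in $\mathcal D'(G)$. Then, for large $s$ and small $h$, the weight $\gamma$ is regular, $\bL_\gamma$ is an isomorphism, and $\sum_ku_k=\bL_\gamma^{-1}f$.
\end{theorem}
\begin{proof}
Consider the family $\bL(\eta)=\bL^\loc+\eta\bT$. The parameters $s$ and $h$ in sections~\ref{sRes} and~\ref{sFr} can be chosen for all $|\eta|\le2$ at once.

Fix $\lambda$ with $\re\lambda=\gamma$. The inverse of $I+\eta M(\lambda)$ in $\cH^{s,0}$ is meromorphic in $\eta$. On smooth functions it is given by the Neumann series, which converges in $\mathcal D'(K)$ in a disk of radius greater than $1$. By density, there are no poles with $|\eta|\le1$. Theorem~\ref{tFr} now shows that $\bL(\eta)_\gamma$ is Fredholm for $|\eta|\le1$, and hence in a slightly larger disk. By Lemma~\ref{lConj} it is invertible for $\eta=0$. So its inverse is meromorphic in this disk.

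Next we check that the inverses of $\bL^\loc$ in the ordinary and the anisotropic spaces agree on common data. The function $g'=-\Lambda(C|\xi|^2)$ is admissible, and $g'\le\min(g,0)$ for large $C$. Let $A'$ be the corresponding operator in $G$. By Lemma~\ref{lConj}, the space $(A')^{-1}H_\gamma^{l+2m}(G)$ contains both $H_\gamma^{l+2m}(G)$ and $\bH_\gamma^{l+2m}(G)$, and $\bL^\loc$ is injective on it for small $h$. This proves the agreement.

By induction, $u_k\in\bH_\gamma^{l+2m}(G)$, and $\bL(\eta)_\gamma^{-1}f=\sum\eta^ku_k$ for small $\eta$. The series converges in $\mathcal D'(G)$ for $|\eta|<\eta_0$. Hence the polar parts of $\bL(\eta)_\gamma^{-1}$ at points with $|\eta|\le1$ annihilate all such $f$, and by density they vanish. It remains to put $\eta=1$.
\end{proof}

{\bf II.} Let $P=\sum p_{ij}\partial_i\partial_j+\sum p_i\partial_i+p_*$ have real coefficients, with $(p_{ij})>0$ and $p_*\le0$. The classical Bitsadze--Samarskii problem is
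\begin{equation}\label{eBS}
Pu=f_0\ \text{ in }G,\qquad u-b\cdot u\circ\Omega_1=f_1\ \text{ on }\Upsilon_1,\qquad u=f_2\ \text{ on }\Upsilon_2 .
\end{equation}
Let $\alpha$ be the opening of $G$, and let $\alpha'\in(0,\alpha)$ be the angle between $\Upsilon_1$ and $\Omega_1(\Upsilon_1)$. Both are measured in the metric defined by $(p_{ij})$. Let $\beta(z)>0$ be the factor by which $\Omega_1$ stretches the distance to $K$ along $\Upsilon_1$ at $z$. The second row of $\bm$ is zero, and solving the Dirichlet problem in a plane angle gives
\begin{equation}\label{em}
\bm_{11}(\lambda,z)=-b(z)\beta(z)^\lambda\,\frac{\sin\lambda(\alpha-\alpha')}{\sin\lambda\alpha},
\end{equation}
where $\alpha$ and $\alpha'$ are taken at $\Theta z$. (Here the distance to $K$ on $\Upsilon_1$ is measured in the same metric. Another choice of distance conjugates $M(\lambda)$ by a multiplication operator.)

\begin{theorem}\label{tBS}
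Let $|b|\le1$, and let the right-hand side be smooth and vanish near $K$. Then problem~\eqref{eBS} has a unique bounded solution $u\in C^\infty(\bar G\setminus K)$. For every regular $\gamma'\in(0,\pi/\max_K\alpha)$, this solution has the asymptotics \eqref{eAs}, \eqref{eRem} with $\gamma=0$. Every vector of coefficients occurs for some such right-hand side.
\end{theorem}
\begin{proof}
For $\re\lambda=0$, formula~\eqref{em} gives $|\bm_{11}|\le1-\min_K(\alpha'/\alpha)<1$. This is the first hypothesis of Theorem~\ref{tOrd}.

Let $w$ be the bounded solution of $Pw=0$ equal to $1$ on $\Upsilon_1$ and to $0$ on $\Upsilon_2$. Then $q=\sup_{\Omega_1(\Upsilon_1)}w<1$. Away from $K$ this is the strong maximum principle. Near $K$, a point of $\Omega_1(\Upsilon_1)$ lies at distance at least $cr$ from $\Upsilon_1$ and at most $Cr$ from $\Upsilon_2$, so it follows from the Harnack inequality at scale $r$.

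The functions $u_k$ belong to $H^2_0(G)\subset W_2^1(G)$, so they are bounded by the weak maximum principle. The maximum principle for bounded solutions is not affected by the exceptional set $K$, which has codimension two. Therefore
$$
|u_{k+1}|\le w\sup_{\Omega_1(\Upsilon_1)}|u_k|,\qquad\text{and so}\qquad\sup_G|u_k|\le Cq^k .
$$
Thus $\sum u_k$ is a bounded solution, and the same inequality proves uniqueness. The second hypothesis of Theorem~\ref{tOrd} also holds. It remains to apply Theorems~\ref{tOrd}, \ref{tAs}, and~\ref{tCoef} with $I=[0,\gamma']$.
\end{proof}

\section{Examples}\label{sEx}

{\bf I.} Let $n=3$, so that $K$ is a circle. Let $\Theta$ be a Morse--Smale diffeomorphism: it has periodic points, and all of them are hyperbolic. Such diffeomorphisms form an open dense set and satisfy Condition~\ref{cHyp}. For a point $z$ of period $k$, put
$$
\kappa_z=(\Theta^k)'(z),\qquad\bm_z(\lambda)=(-1)^k\bm(\lambda,z)\bm(\lambda,\Theta z)\cdots\bm(\lambda,\Theta^{k-1}z).
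$$

\begin{theorem}\label{tMS}
A number $\lambda$ with $\gamma_-<\re\lambda<\gamma_+$ is a resonance of problem \eqref{eP}, \eqref{eB} if and only if
\begin{equation}\label{eDet}
\det\bigl(I-\nu\,\bm_z(\lambda)\bigr)=0
\end{equation}
for some periodic point $z$ and some integer $j\ge0$. Here $\nu=\kappa_z^j$ if $|\kappa_z|<1$, and $\nu=|\kappa_z|^{-1}\kappa_z^{-j}$ if $|\kappa_z|>1$.
\end{theorem}
\begin{proof}
At a periodic point, \eqref{eQ} gives $\kappa_z^{-2}Q>Q$ on nonzero covectors. Hence $Q>0$ over attracting points and $Q<0$ over repelling points. By~\eqref{eQ} again, the cutoff in the definition of $g$ equals $1$ near these fibers. So $\cH^{s,0}$ is locally $H^{2s}$ near the attracting points and $H^{-2s}$ near the repelling ones.

Let $\lambda$ be a resonance, and let $w\ne0$ solve $w=-\bm\cdot w\circ\Theta$. Since $w\in\cH^{s,0}$ for all large $s$, it is $C^\infty$ near the attracting points. If $w$ has a nonzero Taylor series at one of them, then its first nonzero coefficient, of order $j$, is fixed by $\kappa_z^j\bm_z(\lambda)$. This gives~\eqref{eDet}.

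Suppose that $w$ is flat at all attracting points. Near such a point, iteration of the equation gives $|w|\le C_jC^N\delta^{jN}$ for all $N$ and $j$, with some $\delta<1$. Taking $j$ large and letting $N\to\infty$, we see that $w=0$ there. By the equation, $w$ then vanishes on all basins of attraction. So $w$ is a finite sum of derivatives of delta functions at the repelling points. Composition with $\Theta^k$ multiplies the $j$th derivative of the delta function by $|\kappa_z|^{-1}\kappa_z^{-j}$, modulo lower derivatives. The highest coefficient of $w$ therefore gives~\eqref{eDet}.

Conversely, let~\eqref{eDet} hold, and let $s$ be large. If $z$ is repelling, the distributions of order at most $j$ supported on its orbit form a finite-dimensional invariant subspace of $\cH^{s,0}$. The operator $I+M(\lambda)$ is triangular on it, with a singular diagonal block, so it is not injective. If $z$ is attracting, $I+M(\lambda)$ induces a singular operator on the space of $j$-jets along the orbit, so it is not surjective.
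\end{proof}

For $\nu=1$, equation~\eqref{eDet} describes the eigenvalues of the plane model problem associated with the orbit of $z$, as in~\cite{Sk86,Gur}. The other resonances are the eigenvalues of the same plane problems with rescaled nonlocal terms.

\medskip
{\bf II.} Let $G$ be the unit ball in $\mathbb R^3$, $K$ the equator, and $\Upsilon_1$ the upper hemisphere. Let $\Omega_1$ map $\Upsilon_1$ onto the equatorial disk, with $\beta=1$. The restriction $\Theta$ can be any diffeomorphism of the circle. Consider~\eqref{eBS} with $P=\Delta$ and $b=1$. Here $\alpha=\pi$, $\alpha'=\pi/2$, $\gamma_\pm=\pm1$, and
\begin{equation}\label{eBall}
\bm_{11}(\lambda,z)=-\frac1{2\cos(\pi\lambda/2)} .
\end{equation}
Suppose that $\Theta$ has exactly two periodic points, both fixed, with multipliers $0<\kappa_-<1<\kappa_+$. By Theorems~\ref{tBS} and~\ref{tMS}, the exponents of the bounded solutions in the strip $0<\re\lambda<1$ are
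$$
\frac2\pi\arccos\frac{\kappa_-^{\,j}}2\quad(j\ge0),\qquad\frac2\pi\arccos\frac{\kappa_+^{-j}}2\quad(j\ge1).
$$
All of them occur. The first is $2/3$, and they accumulate at $\gamma_+=1$. For the second series there are singular terms supported at the repelling point, so the weak form of~\eqref{eRem} is natural.

\begin{remark}\rm
Condition~\ref{cHyp} cannot be dropped. If $\Theta$ is the identity in this example, then the pole $\lambda=2/3$ has infinite rank. If $\Theta$ is a rotation by an angle $\vartheta$ incommensurable with $\pi$, then $(I+M(\lambda))^{-1}e^{ikz}$ has poles at the roots of $2\cos(\pi\lambda/2)=e^{ik\vartheta}$. As $k$ varies, these accumulate inside the strip. In both cases the conclusion of Theorem~\ref{tRes} fails.
\end{remark}

{\bf III.} Let $G$ be the unit ball in $\mathbb R^4$. Let $K$ be the Clifford torus, which divides the sphere into solid tori $\Upsilon_1$ and $\Upsilon_2$. The Anosov map $\Theta(z_1,z_2)=(z_2,z_1+z_2)$ takes the meridian of one solid torus, say $\Upsilon_1$, to the meridian of the other. It therefore extends to a diffeomorphism $\bar\Upsilon_1\to\bar\Upsilon_2$. Pushing the image into the ball, we obtain a transformation $\Omega_1$ with $\alpha'=\pi/2$ and $\beta=1$. For $P=\Delta$ and $b=1$, formula~\eqref{eBall} holds again.

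For smooth $v$ and $\varphi$, Fourier series show that $\langle U^kv,\varphi\rangle$ tends to the product of the mean values faster than any exponential. Hence $(I-\eta U)^{-1}:C^\infty(K)\to\mathcal D'(K)$ has a single pole, $\eta=1$, which is simple and of rank one. So the only resonance with $0<\re\lambda<1$ is $2/3$, and its multiplicity is one. Choose $\omega$ proportional to the polar angle at $r=0$. By Theorem~\ref{tBS}, for every $\gamma'<1$ the bounded solution satisfies
$$
u=c\,r^{2/3}\sin\frac{2\pi(1-\omega)}3+o(r^{\gamma'})
$$
in the sense of~\eqref{eRem}. The coefficient $c$ is the same at all points of the edge, whatever the right-hand side.

\end{document}
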